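\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\B}{\mathcal{B}^{*}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathbf{i}}

\title{Real elements of the dual canonical basis\\ beyond the quantum unipotent cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U_q(\mathfrak n)$ be the positive part of the quantized enveloping algebra of a symmetrizable Kac-Moody algebra. Its subalgebras $U_q^+(w)$ are quantum cluster algebras, and their cluster monomials are real elements of the dual canonical basis. We show that in every infinite type these subalgebras miss real elements. There are dual canonical basis elements all of whose powers lie in the basis, which belong to no $U_q^+(w)$, and which each of Lusztig's automorphisms $T_i^{\pm1}$ moves out of $U_q(\mathfrak n)$. In rank two, and so for the Kronecker quiver, such an element can be chosen irreducible. The construction also gives new families of quasi-commuting basis elements linked by exchange relations.
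\end{abstract}

\section{Introduction}

The theory of cluster algebras \cite{FZ} grew out of the attempt to understand products in the \emph{dual canonical basis} $\B$ of $U_q(\mathfrak n)$. Berenstein and Zelevinsky \cite{BZ} expected that in finite type $\B$ consists of monomials in quasi-commuting families. Leclerc \cite{Le} disproved this and drew the distinction used since. An element $b\in\B$ is \emph{real} if $b^2\in q^{\mathbb Z}\B$, and \emph{imaginary} otherwise.

The link with quantum cluster algebras \cite{BZ2} runs through the subalgebras $U_q^+(w)$ attached to Weyl group elements, the \emph{quantum unipotent cells}. Lampe \cite{La} treated type $A_1^{(1)}$ with $w$ of length four. Every $U_q^+(w)$ is now known to be a quantum cluster algebra \cite{GLS2,GY}, and its cluster monomials lie in $\B$ \cite{KKKO,Q}. In particular they are real. The converse, that every real element of $U_q^+(w)$ is a cluster monomial, is the \emph{reachability conjecture}, which goes back to \cite{HL}. Sakamoto \cite{S} has proved it for symmetric Cartan matrices when the cluster algebra is acyclic.

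In finite type $U_q(\mathfrak n)=U_q^+(w_0)$, so the conjecture would describe all real elements of $\B$. In infinite type there is no longest element, and the cells do not exhaust $U_q(\mathfrak n)$. One may still hope that they capture every real element, at least after applying Lusztig's automorphisms $T_i^{\pm1}$ and the anti-automorphism $*$. Then the theory of cells would govern the real part of $\B$ in all types.

We show that this hope fails in every infinite type. The main results are as follows. Theorem~\ref{thm:main} produces infinitely many real elements that lie in no cell and to which no $T_i^{\pm1}$ can be applied without leaving $U_q(\mathfrak n)$. So the property hoped for characterizes finite type. Theorem~\ref{thm:irr} shows that in rank two such an element can be irreducible in the algebra $U_q(\mathfrak n)$. Theorem~\ref{thm:exchange} places the elements of Theorem~\ref{thm:main} in new families with quantum exchange relations.

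The tools are known. Highest powers of skew derivations are applied to products in $\B$ in \cite{Le,Ki}, and extremal vectors are used to build quasi-commuting families in \cite{C,Ki}. The homogenization in Section~\ref{sec:cluster} follows \cite{GLS1}. What is new is to remove the beginning of a minor by derivations and then to rebuild it inside a \emph{different} highest weight module.

These results fall short of the central problem. We neither prove nor disprove the reachability conjecture for a fixed $w$, since our elements lie outside its scope. We obtain irreducibility only in rank two.

\section{The quantized enveloping algebra and its dual canonical basis}

\subsection{Skew derivations}
Let $(a_{ij})_{1\le i,j\le n}$ be an indecomposable symmetrizable generalized Cartan matrix, with $a_{ij}=\langle h_i,\alpha_j\rangle$, Weyl group $W$ and fundamental weights $\Lambda_i$. Put $\rho=\sum_i\Lambda_i$ and $\nu_i=\langle h_i,\nu\rangle$. By a \emph{dominant weight} we mean an element of $\sum_i\mathbb N\Lambda_i$, and $\lambda\le\mu$ means that $\mu-\lambda$ is dominant. Let $U_q(\mathfrak g)$ be the quantized enveloping algebra over $\mathbb Q(q)$, with Chevalley generators $E_i,F_i$.

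The algebra $A=U_q(\mathfrak n)$ is a domain, graded by $|E_i|=\alpha_i$. Let $*$ be its anti-automorphism fixing all $E_i$. Kashiwara's form identifies $A$ with the graded dual of the negative part $U^-$. Let $\partial_i$ and $\partial_i^*=*\,\partial_i\,*$ be the transposes of left and right multiplication by $F_i$. The $\partial_i$ are skew derivations, they commute with all $\partial_j^*$, and only scalars are killed by all of them. They satisfy the Serre relations, so $E_i\mapsto\partial_i$ defines an action of $U_q(\mathfrak n)$ on $A$. We write this action as $R\triangleright x$.

For a homogeneous $x\ne0$ put
\[
\eps_i(x)=\max\{k:\partial_i^kx\ne0\},\qquad \eps_i^*(x)=\eps_i(x^*),\qquad \partial_i^{\tp}x=\partial_i^{(\eps_i(x))}x,
\]
and $\eps(x)=\sum_i\eps_i(x)\Lambda_i$, $\eps^*(x)=\sum_i\eps_i^*(x)\Lambda_i$. By the Leibniz rule, $\eps$ and $\eps^*$ are additive on products. Since the two kinds of derivations commute,
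\begin{equation}\label{mono}
\eps^*(\partial_i^kx)\le\eps^*(x)\qquad\text{whenever }\partial_i^kx\neq0 .
\end{equation}
We write $x\doteq y$ if $x\in q^{\mathbb Z}y$, and $x\sim y$ if $x\in\mathbb Q(q)^{\times}y$.

\subsection{Highest weight modules}
Let $V(\lambda)$ be the simple module with dominant highest weight $\lambda$, highest weight vector $v_\lambda$ and contravariant form $(\,,)$. Define $\iota_\lambda\colon V(\lambda)\to A$ by letting $\iota_\lambda(v)$ be the functional $z\mapsto(zv_\lambda,v)$ on $U^-$. We use the following standard facts \cite{Ka1,Ka2}; see also \cite{Ki,KKKO}.

\begin{theorem}[Kashiwara]\label{facts}
\begin{enumerate}
\item[(a)] The map $*$ permutes $\B$.
\item[(b)] The map $\iota_\lambda$ is injective and intertwines $E_i$ with $\partial_i$. Its image $A_\lambda$ is spanned by the homogeneous $x$ with $\eps^*(x)\le\lambda$. The set $\B\cap A_\lambda$ is a basis of $A_\lambda$ and is the image of the upper global basis of $V(\lambda)$.
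\item[(c)] Let $v$ belong to the upper global basis, let $X\in\{E_i,F_i\}$, and let $k$ be maximal with $X^kv\ne0$. Then $X^{(k)}v$ belongs to the upper global basis.
\item[(d)] There is a module homomorphism $m\colon V(\lambda)\otimes V(\mu)\to V(\lambda+\mu)$ with $\iota_{\lambda+\mu}(m(v\otimes v'))\doteq\iota_\lambda(v)\iota_\mu(v')$ for all weight vectors $v,v'$.
\end{enumerate}
\end{theorem}

From now on we regard $A_\lambda$ as the module $V(\lambda)$. A homogeneous $x\in A_\lambda$ has weight $\lambda-|x|$. The action of $E_i$ does not depend on $\lambda$, but the action of $F_i$ does. We write $F_{i,\lambda}^{\tp}x$ for the highest nonzero divided power of $F_i$ applied to $x\in A_\lambda$. By the representation theory of $U_q(\mathfrak{sl}_2)$, the exponent of this power is
\begin{equation}\label{phi}
\eps_i(x)+\lambda_i-\langle h_i,|x|\rangle=d_i(x)+\lambda_i-\eps_i^*(x),
\end{equation}
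where $d_i(x)=\eps_i(x)+\eps_i^*(x)-\langle h_i,|x|\rangle$. Taking $\lambda=\eps^*(x)$ shows that $d_i(x)\ge0$. Clearly $d_i(x^*)=d_i(x)$. Hence, for $x\in A_\lambda$,
\begin{equation}\label{sat}
F_ix=0\quad\Longleftrightarrow\quad d_i(x)=0\ \text{ and }\ \eps_i^*(x)=\lambda_i .
\end{equation}

\subsection{Lusztig's $T$-automorphisms and the subalgebras $U_q^+(w)$}
Let $T_i$ be Lusztig's automorphisms of $U_q(\mathfrak g)$, normalized to match Kashiwara's form as in \cite{Ki}. They also act on integrable modules. We need the following facts from \cite[Chapters 5, 37, 38 and 40]{Lu1}.
\begin{itemize}
\item[(T1)] We have $T_i(Xv)=T_i(X)T_i(v)$. On a weight vector killed by $E_i$, the operators $T_i^{\pm1}$ act as nonzero multiples of the highest nonzero power of $F_i$. The same holds with $E_i$ and $F_i$ interchanged.
\item[(T2)] If $u=s_{i_1}\cdots s_{i_k}$ is reduced and $u(\alpha_j)>0$, then $T_{i_1}\cdots T_{i_k}(E_j)$ and $T_{i_1}^{-1}\cdots T_{i_k}^{-1}(E_j)$ lie in $A$.
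\item[(T3)] The subalgebras $A\cap T_i(A)$ and $A\cap T_i^{-1}(A)$ are, in some order, the kernels of $\partial_i$ and $\partial_i^*$ on $A$.
\end{itemize}
For a reduced expression $w=s_{i_1}\cdots s_{i_k}$, the cell $U_q^+(w)$ is generated by the root vectors $T_{i_1}\cdots T_{i_{l-1}}(E_{i_l})$, $1\le l\le k$.

\begin{defn}
An element $b\in\B$ is \emph{strongly real} if $b^k\in q^{\mathbb Z}\B$ for all $k\ge1$. It is \emph{isolated} if $\eps_i(b)>0$ and $\eps_i^*(b)>0$ for all $i$. Two elements of $\B$ are \emph{conjugate} if, up to a scalar, one is obtained from the other by a sequence of maps $T_i^{\pm1}$ and $*$ whose intermediate results all lie in $A$.
\end{defn}

\begin{lemma}\label{lem:isolated}
Let $b$ be isolated. Then $T_i^{\pm1}(b)\notin A$ for all $i$, and $b$ is conjugate only to $b$ and $b^*$. If $W$ is infinite, then neither $b$ nor $b^*$ lies in any $U_q^+(w)$.
\end{lemma}

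\begin{proof}
The element $b^*$ is isolated too, so the first assertion follows from (T3). Let $W$ be infinite and $w\in W$. There is an $i$ with $\ell(s_iw)>\ell(w)$. Then $T_i(U_q^+(w))\subseteq U_q^+(s_iw)\subseteq A$, so $U_q^+(w)$ contains no isolated element.
\end{proof}

\section{A recursion for real elements}

\subsection{Highest powers}

\begin{lemma}\label{lem:mult}
For nonzero homogeneous $x\in A_\lambda$ and $y\in A_\mu$ we have
\[
\partial_i^{\tp}(xy)\doteq\partial_i^{\tp}(x)\,\partial_i^{\tp}(y),\qquad
F_{i,\lambda+\mu}^{\tp}(xy)\doteq F_{i,\lambda}^{\tp}(x)\,F_{i,\mu}^{\tp}(y).
\]
\end{lemma}

\begin{proof}
Let $X\in\{E_i,F_i\}$, and let $k,l$ be maximal with $X^kx\ne0$ and $X^ly\neq0$. By the coproduct formula, $X^{(r)}(x\otimes y)$ is a sum of the terms $X^{(s)}x\otimes X^{(r-s)}y$, each multiplied by a power of $q$. It vanishes for $r>k+l$ and has a single nonzero term for $r=k+l$. Apply Theorem~\ref{facts}(d) and use that $A$ is a domain.
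\end{proof}

\begin{prop}\label{prop:real}
Let $b$ be strongly real and $\lambda\ge\eps^*(b)$. Then $b^*$, $\partial_i^{\tp}b$ and $F_{i,\lambda}^{\tp}b$ are strongly real.
\end{prop}

\begin{proof}
For $b^*$ use Theorem~\ref{facts}(a). By Lemma~\ref{lem:mult} we have $(F_{i,\lambda}^{\tp}b)^k\doteq F_{i,k\lambda}^{\tp}(b^k)$. Since $b^k\in q^{\mathbb Z}\B$, the right hand side lies in $q^{\mathbb Z}\B$ by Theorem~\ref{facts}(b),(c). The proof for $\partial_i^{\tp}$ is the same.
\end{proof}

\subsection{Extremal elements}
Let $\bi=(i_1,\dots,i_k)$ be a reduced word for $u=s_{i_1}\cdots s_{i_k}$. Put $T_\bi=T_{i_k}\cdots T_{i_1}$ and
\[
R_l=T_{i_1}^{-1}\cdots T_{i_{l-1}}^{-1}(E_{i_l})\in A\qquad(1\le l\le k).
\]
We call $x\in A$ \emph{$\bi$-extremal} if $R_l\triangleright x=0$ for all $l$. For a nonzero homogeneous $\bi$-extremal $x\in A_\lambda$ define
\[
x^{[0]}=x,\qquad x^{[l]}=F^{\tp}_{i_l,\lambda}\,x^{[l-1]},\qquad \Phi_{\bi,\lambda}(x)=x^{[k]}.
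\]

\begin{prop}\label{prop:phi}
We have $\partial_{i_l}x^{[l-1]}=0$ for all $l$, and $\Phi=\Phi_{\bi,\lambda}(x)$ has the following properties.
\begin{enumerate}
\item[(a)] If $u(\alpha_j)>0$, then $\eps_j(\Phi)>0$ if and only if $T_\bi^{-1}(E_j)\triangleright x\ne0$.
\item[(b)] If $u(\alpha_j)<0$ and $\langle h_i,\lambda-|x|\rangle>0$ for all $i$, then $\eps_j(\Phi)>0$.
\item[(c)] We have $\eps^*(x)\le\eps^*(\Phi)\le\lambda$, and $\eps_j^*(\Phi)=\lambda_j$ for every letter $j$ of $\bi$.
\end{enumerate}
\end{prop}

\begin{proof}
We work in the module $A_\lambda$. Suppose that $x^{[l-1]}\sim T_{i_{l-1}}\cdots T_{i_1}x$. Then
\[
E_{i_l}x^{[l-1]}\sim T_{i_{l-1}}\cdots T_{i_1}(R_lx)=0,
\]
and (T1) gives $x^{[l]}\sim T_{i_l}x^{[l-1]}$. By induction the first assertion holds and $\Phi\sim T_\bi x$.

(a) We have $E_jT_\bi x=T_\bi\bigl(T_\bi^{-1}(E_j)x\bigr)$, and $T_\bi^{-1}(E_j)\in A$ by (T2).

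(b) The weight of $\Phi$ is $u^{-1}(\lambda-|x|)$, which is negative on $h_j$. A nonzero vector of such a weight is not killed by $E_j$.

(c) Since $x^{[l-1]}$ is killed by $E_{i_l}$, we have $x^{[l-1]}\sim\partial_{i_l}^{\tp}x^{[l]}$. By (\ref{mono}) the weights $\eps^*(x^{[l]})$ increase with $l$, and they are bounded by $\lambda$. Finally $F_{i_l}x^{[l]}=0$, so $\eps_{i_l}^*(x^{[l]})=\lambda_{i_l}$ by (\ref{sat}).
\end{proof}

The criterion in (a) does not involve $\lambda$. So we can control $\eps(\Phi)$ through $x$ and, independently, $\eps^*(\Phi)$ through $\lambda$.

\subsection{Minors}
Let $\mu$ be dominant and $w\in W$. Let $D_{w\mu}\in\B$ be the image of the extremal vector $v_{w\mu}\in V(\mu)$. It arises from $1$ by operators $F^{\tp}_{i,\mu}$, so it is strongly real by Proposition~\ref{prop:real}.

Let $V^-(\mu)=A/\sum_iAE_i^{\mu_i+1}$ be the simple module of lowest weight $-\mu$, with generator $v^-$. Since $\eps(D_{w\mu}^*)\le\mu$, there is a unique linear map
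\[
\theta_w\colon V^-(\mu)\to A,\qquad \theta_w(Rv^-)=R\triangleright D_{w\mu}^*\quad(R\in A).
\]

\begin{lemma}\label{lem:theta}
If $w'\le w$ in the Bruhat order, then $\theta_w$ is injective on the one-dimensional weight space of weight $-w'\mu$.
\end{lemma}

\begin{proof}
The element $\theta_w(E_{j_1}\cdots E_{j_r}v^-)^*=\partial^*_{j_1}\cdots\partial^*_{j_r}D_{w\mu}$ is the functional
\[
z\mapsto(zF_{j_1}\cdots F_{j_r}v_\mu,\,v_{w\mu}).
\]
So for $y\ne0$ of weight $-w'\mu$, the element $\theta_w(y)^*$ is a nonzero multiple of $z\mapsto(zv_{w'\mu},v_{w\mu})$. This functional vanishes only if $v_{w'\mu}$ is orthogonal to the Demazure module $U_q(\mathfrak n)v_{w\mu}$. But that module contains $v_{w'\mu}$ \cite{Ka3}, and $(v_{w'\mu},v_{w'\mu})\neq0$.
\end{proof}

\begin{lemma}\label{lem:minor}
Let $\bi$ be a reduced word for $u\le w$.
\begin{enumerate}
\item[(a)] The element $\theta_w(T_\bi^{-1}v^-)$ is proportional to a strongly real $\bi$-extremal element $x\in\B$.
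\item[(b)] If $u(\alpha_j)>0$, $\mu_j=1$ and $us_j\le w$, then $T_\bi^{-1}(E_j)\triangleright x\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $y_l=T_{i_l}^{-1}\cdots T_{i_k}^{-1}v^-$ and $y_{k+1}=v^-$. The vector $y_l$ is extremal of weight $-s_{i_l}\cdots s_{i_k}\mu$. Since $\bi$ is reduced, $E_{i_l}y_l=0$ and $y_l\sim E_{i_l}^{m_l}y_{l+1}$ for some $m_l\ge0$. By Lemma~\ref{lem:theta} all $\theta_w(y_l)$ are nonzero. Hence $\theta_w(y_l)\sim\partial_{i_l}^{\tp}\theta_w(y_{l+1})$, and $\theta_w(y_1)$ is proportional to
\[
x=\partial_{i_1}^{\tp}\cdots\partial_{i_k}^{\tp}D_{w\mu}^*.
\]
This element is strongly real by Proposition~\ref{prop:real}. Moreover $R_ly_1=T_{i_1}^{-1}\cdots T_{i_{l-1}}^{-1}(E_{i_l}y_l)=0$, so $x$ is $\bi$-extremal.

For (b), the vector $T_\bi^{-1}(E_j)y_1=T_\bi^{-1}(E_jv^-)$ is nonzero of weight $-us_j\mu$. Apply Lemma~\ref{lem:theta}.
\end{proof}

\section{Real elements outside the subalgebras $U_q^+(w)$}

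\subsection{The general construction}
Let $W$ be infinite. Put $c=s_1\cdots s_n$ and $\mathbf c=(1,\dots,n)$. By a theorem of Speyer \cite{Sp}, every power of the word $\mathbf c$ is reduced.

\begin{theorem}\label{thm:main}
If $W$ is infinite, then $\B$ contains infinitely many pairwise non-conjugate elements that are strongly real and isolated. None of them is conjugate to an element of any $U_q^+(w)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:minor} with $\mu=\rho$, $\bi=\mathbf c$ and $w=c^2$. We obtain a strongly real $\mathbf c$-extremal element $x$. Choose a dominant weight $\lambda\ge\eps^*(x)+\rho$ with $\langle h_i,\lambda-|x|\rangle>0$ for all $i$, and put
\[
b=\Phi_{\mathbf c,\lambda}(x).
\]
By Proposition~\ref{prop:real}, $b$ is strongly real. By Proposition~\ref{prop:phi}(c), $\eps^*(b)=\lambda$, so every $\eps^*_j(b)$ is positive.

If $c(\alpha_j)<0$, then $\eps_j(b)>0$ by Proposition~\ref{prop:phi}(b). If $c(\alpha_j)>0$, then $cs_j\le c^2$ by the subword property. In this case Lemma~\ref{lem:minor}(b) and Proposition~\ref{prop:phi}(a) give $\eps_j(b)>0$. Thus $b$ is isolated.

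There are infinitely many admissible $\lambda$, and they give different elements $b$. The remaining claims follow from Lemma~\ref{lem:isolated}.
\end{proof}

\subsection{The Kronecker case}
In type $A_1^{(1)}$ there is a smaller example. Up to $*$, the minor $D_{s_1s_2s_1\Lambda_1}$ is the frozen variable $p_0$ of \cite{La}. Put $x=D^*_{s_1s_2s_1\Lambda_1}$. Then
\[
|x|=4\alpha_1+2\alpha_2,\qquad\eps(x)=\Lambda_1,\qquad\eps^*(x)=3\Lambda_1 .
\]
Take $\lambda=3\Lambda_1+\Lambda_2$ and $b=F_{2,\lambda}^{\tp}x$. The exponent (\ref{phi}) is $5$, so $\eps_2(b)=5$. Lemma~\ref{lem:minor}(b) with $\bi=(2)$ and $j=1$, together with Proposition~\ref{prop:phi}, gives $\eps_1(b)>0$ and $\eps^*(b)=\lambda$. So $b$ is a strongly real isolated element of degree $4\alpha_1+7\alpha_2$.

By Lemma~\ref{lem:mult} this $b$ has $F_{2,\Lambda_2}^{\tp}(1)=E_2$ as a factor. We show next that the phenomenon does not depend on taking products.

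\subsection{An irreducible element in rank two}
A non-scalar element of $A$ is \emph{irreducible} if it is not a product of two non-scalar elements of $A$. Factors of a homogeneous element are homogeneous, because $A$ is a graded domain.

\begin{lemma}\label{lem:irr}
Let $y$ be homogeneous, and suppose that $y_0=\partial_i^{\tp}y$ is not a scalar.
\begin{enumerate}
\item[(a)] If $y_0$ is irreducible and $\eps_i^*(y)=\eps_i^*(y_0)$, then $y$ is irreducible.
\item[(b)] If $y$ is irreducible, $d_i(y)=0$ and $\eps^*(y)=\eps^*(y_0)$, then $y_0$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y=zz'$. Then $y_0\doteq\partial_i^{\tp}(z)\,\partial_i^{\tp}(z')$, so one of these factors is a scalar. Say it is the first; the other case is the same. Then $z\sim E_i^k$ for some $k$, and (\ref{mono}) gives
\[
\eps_i^*(y)=k+\eps_i^*(z')\ge k+\eps_i^*(y_0).
\]
Hence $k=0$.

(b) Put $\lambda=\eps^*(y)$. By (\ref{sat}), $F_i$ kills $y$ in $A_\lambda$, so $y\sim F_{i,\lambda}^{\tp}y_0$. If $y_0=zz'$ with $z,z'$ non-scalar, then $\lambda=\eps^*(z)+\eps^*(z')$. Lemma~\ref{lem:mult} then writes $y$ as a product of two non-scalar elements.
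\end{proof}

\begin{theorem}\label{thm:irr}
Let $n=2$ and $a_{12}a_{21}\ge4$. Then $\B$ contains an irreducible, strongly real, isolated element.
\end{theorem}

\begin{proof}
Put $a=-a_{12}$ and $a'=-a_{21}$. Let $w_k=\cdots s_2s_1$ be the alternating product of length $k$ ending in $s_1$, and let $j_k$ be its first letter. Put $D_k=D_{w_k\Lambda_1}$ and $x_k=\partial_1D_k^*$. We have $\eps^*(D_k)=\Lambda_1$ for $k\ge1$. Moreover $\eps(D_k)$ is a positive multiple of $\Lambda_{j_k}$, and $\partial_{j_k}^{\tp}D_k=D_{k-1}$.

\emph{Step 1: $x_4$ is irreducible.} Let $k\ge2$. Since $x_k^*=\partial_1^*D_k$ and $x_{k-1}\ne0$, we get
\[
\eps^*(x_k)=\eps(D_k),\qquad \partial_{j_k}^{\tp}x_k^*=x_{k-1}^*.
\]
In $V^-(\Lambda_1)$ the vector $E_2^{a'}E_1v^-$ is extremal and is killed by $E_2$. So Lemma~\ref{lem:theta} gives $\eps_2(x_k)=a'$.

The element $D_3$ is irreducible, because $\eps^*(D_3)=\Lambda_1$ and every non-scalar factor has $\eps^*\neq0$. It is killed by $F_1$ in $A_{\Lambda_1}$, so $d_1(D_3)=0$. Lemma~\ref{lem:irr}(b) for $y=D_3^*$ and $i=1$ shows that $x_3$ is irreducible. Lemma~\ref{lem:irr}(a) for $y=x_4^*$ and $i=2$ then shows that $x_4$ is irreducible.

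\emph{Step 2: two operators $F^{\tp}$.} Write $\lambda=\eps^*(x_4)=r\Lambda_2$ with $r>0$. Apply Lemma~\ref{lem:minor} with $\mu=\Lambda_1$, $\bi=(1,2)$ and $w=w_4$. The resulting strongly real $\bi$-extremal element is $x_4$. Put
\[
Y=F_{1,\lambda}^{\tp}x_4,\qquad X=F_{2,\lambda}^{\tp}Y.
\]
By Proposition~\ref{prop:phi} we have $\partial_1^{\tp}Y\sim x_4$, $\partial_2^{\tp}X\sim Y$ and $\eps^*(Y)=\eps^*(X)=\lambda$. So $Y$ and $X$ are irreducible by Lemma~\ref{lem:irr}(a).

Since $s_1s_2s_1\le w_4$, Lemma~\ref{lem:minor}(b) and Proposition~\ref{prop:phi}(a) give $\eps_1(X)>0$. From $|x_4|=s_1\Lambda_1-w_4\Lambda_1$ we compute
\begin{align*}
\eps_2(X)&=\langle h_2,s_1(\lambda-|x_4|)\rangle=r+\langle h_2,w_5\Lambda_1\rangle>0,\\
|X|&=\lambda-s_2s_1(\lambda-|x_4|)=r\alpha_2+\Lambda_1-w_6\Lambda_1 .
\end{align*}
In particular $\langle h_1,|X|\rangle=1-ra-\langle h_1,w_6\Lambda_1\rangle\le0$.

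\emph{Step 3: one operator on the other side.} Put $\nu=\eps(X)=\eps^*(X^*)$ and
\[
Z=F_{1,\nu}^{\tp}X^*.
\]
It is strongly real by Proposition~\ref{prop:real}. Since $\eps_1(X^*)=\lambda_1=0$, the element $X^*$ is extremal for the word $(1)$. By Proposition~\ref{prop:phi}(c), $\eps^*(Z)=\nu$, and both coordinates of $\nu$ are positive by Step 2. By Lemma~\ref{lem:irr}(a), $Z$ is irreducible. By (\ref{phi}),
\[
\eps_1(Z)=\nu_1-\langle h_1,|X|\rangle>0.
\]

It remains to show that $\eps_2(Z)>0$. The element $T_1^{-1}(E_2)$ is a combination of the $E_1^{s}E_2E_1^{a-s}$ with nonzero coefficients, and $\partial_1X^*=0$. By Proposition~\ref{prop:phi}(a) it is therefore enough to show that $\partial_1^{a}\partial_2X^*\ne0$. Since $Y^*$ is proportional to a power of $\partial_2^*$ applied to $X^*$, it is even enough to show that $\partial_1^a\partial_2Y^*\neq0$.

Regard $Y^*$ as a vector of $A_{\eps(Y)}$. It is killed by $E_1$ because $\eps_1^*(Y)=0$. We have $d_1(Y)=0$ by (\ref{sat}), since $F_1Y=0$ in $A_\lambda$. By (\ref{sat}) again, $Y^*$ is killed by $F_1$, so its weight vanishes on $h_1$. The vector $E_2Y^*$ is nonzero because $\eps_2^*(Y)=r>0$. It is killed by $F_1$, and its weight takes the value $-a$ on $h_1$. Hence $E_1^aE_2Y^*\ne0$.
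\end{proof}

In type $A_1^{(1)}$ the elements $x_4,Y,X,Z$ have degrees $3\alpha_1+6\alpha_2$, $9\alpha_1+6\alpha_2$, $9\alpha_1+16\alpha_2$ and $24\alpha_1+16\alpha_2$.

\section{The quantum cluster structure}\label{sec:cluster}

\subsection{Transport of exchange relations}
Let $W$ be infinite and write $\Phi_\lambda=\Phi_{\mathbf c,\lambda}$. The exponents in the definition of $\Phi_\lambda(x)$ depend only on $\lambda$ and $|x|$. So $\Phi_\lambda$ is an injective linear map on the $\mathbf c$-extremal elements of $A_\lambda$ of each degree. Apply Lemma~\ref{lem:mult} one letter at a time. It shows that a product of homogeneous $\mathbf c$-extremal elements is $\mathbf c$-extremal, and that
\begin{equation}\label{hom}
\Phi_{\lambda+\mu}(xy)\doteq\Phi_\lambda(x)\,\Phi_\mu(y).
\end{equation}
Put $\Delta_\lambda=\Phi_\lambda(1)$ and $\hat x=\Phi_{\eps^*(x)}(x)$. Then $\Phi_\lambda(x)\doteq\hat x\,\Delta_{\lambda-\eps^*(x)}$.

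Fix $N\ge2$. Let $\mathcal C_N$ be the algebra generated by the elements $x_{k,i}$, for $1\le k<N$ and $1\le i\le n$, that Lemma~\ref{lem:minor} attaches to $\mu=\Lambda_i$, $\bi=\mathbf c^k$ and $w=c^{k+1}$. They are $\mathbf c$-extremal, and hence so is all of $\mathcal C_N$. Up to $*$ and scalars, they are the root vectors of the word $\mathbf c^N$ other than the first $n$ \cite{GLS2,GY}. So $\mathcal C_N$ is the image of $U_q^+(c^{N-1})$ under $T_1\cdots T_n$, possibly followed by $*$. After rescaling by a character of the root lattice, this map preserves dual canonical bases \cite{Lu2,Ki}.

Thus $\mathcal C_N$ is a quantum cluster algebra whose cluster monomials lie in $\B$ up to powers of $q^{1/2}$ \cite{KKKO,Q}. We normalize them to lie in $\B$.

\begin{theorem}\label{thm:exchange}
\begin{enumerate}
\item[(a)] For each extended cluster $(z_1,\dots,z_p)$ of $\mathcal C_N$, the elements $\hat z_1,\dots,\hat z_p,\Delta_{\Lambda_1},\dots,\Delta_{\Lambda_n}$ quasi-commute. Up to powers of $q$, their monomials are pairwise distinct elements of $\B$.
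\item[(b)] Each exchange relation $zz'=q^sM+q^{s'}M'$ of $\mathcal C_N$ gives a relation
\[
\hat z\,\hat z'=q^{t}\hat M\Delta_\kappa+q^{t'}\hat M'\Delta_{\kappa'}
\]
in which $\kappa$ and $\kappa'$ are dominant weights with disjoint supports.
\item[(c)] None of the families in (a) is contained in a cell $U_q^+(w)$ or in its image under $*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Quasi-commutation follows from (\ref{hom}). By (\ref{hom}) again, a monomial equals, up to a power of $q$, an element $\Phi_\lambda(M)$ with $M$ a cluster monomial and $\lambda\ge\eps^*(M)$. This lies in $\B$ by Theorem~\ref{facts}(c). It determines $\lambda$ by Proposition~\ref{prop:phi}(c), and then $M$ by injectivity.

(b) Put $\lambda=\eps^*(z)+\eps^*(z')=\eps^*(zz')$. The elements $M\ne M'$ lie in $\B$, and each $A_\mu$ is spanned by a subset of $\B$. So $\lambda$ is the coordinatewise maximum of $\eps^*(M)$ and $\eps^*(M')$. Apply $\Phi_\lambda$ to the relation, and put $\kappa=\lambda-\eps^*(M)$ and $\kappa'=\lambda-\eps^*(M')$.

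(c) Let $x_N$ be the element that Lemma~\ref{lem:minor} attaches to $\mu=\rho$, $\bi=\mathbf c$ and $w=c^N$. By Lemma~\ref{lem:mult} it is, up to a power of $q$, the product over $i$ of the corresponding elements for $\mu=\Lambda_i$. These are the frozen variables of $\mathcal C_N$ \cite{GLS2,GY}. The proof of Theorem~\ref{thm:main} applies with $c^N$ in place of $c^2$ and shows that $\Phi_\lambda(x_N)$ is isolated for large $\lambda$. This element is a monomial in every family from (a), so Lemma~\ref{lem:isolated} applies.
\end{proof}

\subsection{Conclusion}
By Theorem~\ref{thm:exchange}, the elements built in Theorem~\ref{thm:main} still take part in exchange relations, but in subalgebras that are not cells. A description of all real elements in infinite type must therefore allow such subalgebras. For the cells themselves, Theorem~\ref{thm:main} and the equality $U_q(\mathfrak n)=U_q^+(w_0)$ in finite type give the following dichotomy.

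\begin{theorem}
For an indecomposable symmetrizable Kac-Moody algebra $\mathfrak g$ the following are equivalent.
\begin{enumerate}
\item[(i)] Every real element of $\B$ is conjugate to an element of some $U_q^+(w)$.
\item[(ii)] Every strongly real element of $\B$ is conjugate to an element of some $U_q^+(w)$.
\item[(iii)] The Lie algebra $\mathfrak g$ is finite-dimensional.
\end{enumerate}
In rank two, these conditions are also equivalent to (ii) for irreducible elements alone.
\end{theorem}

\end{document}
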